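# Bright solitons of the exact Tonks–Girardeau gas with dipolar attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright solitons of the Tonks–Girardeau (TG) gas with dipole–dipole (DD) attraction are studied in the exact $N$-body problem. For a large dipole moment $d$, the energy per atom of the flat-top soliton is proved to be
$$-\frac{6d^4}{\pi^2}+\sqrt\pi\,d^2-\frac23\ln\frac{6d^2}{\pi}-\frac{1+\gamma}{3}-c_*+o(1),$$
with the limit $N\to\infty$ taken first. Here $\gamma$ is Euler's constant and $c_*>0$ is an explicit phonon correlation energy. The quintic nonlinear Schrödinger equation (NLSE), from which these solitons were predicted, accounts for the first term only. At strong coupling a bound state is shown to exist for every $N$. The flat-top and compacton shapes are derived, together with stability bounds that hold for all times under the many-body evolution.

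## 1. Introduction

Bosons in a tight waveguide can be driven into the TG regime [1], where they have the spectrum and density correlations of spinless fermions [2]. Large TG clouds are often described by a quintic NLSE [3]. This equation is a hydrodynamic approximation, and it is known to misrepresent some observables [4].

Baizakov, Abdullaev, Malomed and Salerno [5] supplemented it with the quasi-one-dimensional DD attraction of Ref. [6]. Their simulations produced stable bright solitons of flat-top and compacton shapes. Such self-bound states were later studied, as quantum droplets, by few-body diagonalization, by NLSEs with the Lieb–Liniger equation of state, and by a variational Bethe ansatz [7, 8]. The works closest to the present one are those of Deuretzbacher *et al* [9] and Łebek *et al* [10]. They evaluate the energy of the uniform liquid in the free Fermi state. This Hartree–Fock energy is an upper bound, and it omits correlations.

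On the rigorous side, the leading Thomas–Fermi (TF) energy is known for fermions in the mean-field limit, which here means $N\propto d^2$ [11]. Correlation energies have been derived for mean-field fermions on a fixed torus in three and two dimensions [12, 13], and an upper bound was recently obtained in the thermodynamic limit [14]. A self-bound liquid presents an additional difficulty. It selects its own density and coexists with the vacuum, so a lower bound cannot start by expanding around a given Fermi sea.

In this work we determine the energy per atom of the exact flat-top soliton up to an error that vanishes at strong coupling. The Hartree–Fock energy turns out to be too high by a constant. That constant has the form suggested by Tomonaga–Luttinger theory [15]; here it is established by matching upper and lower bounds. We also prove many-body versions of the existence, shape and stability results of Ref. [5].

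Section 2 states the results and derives two operator inequalities. Section 3 treats the energy, and Section 4 treats existence, shape and stability. Section 5 gives the conclusions.

## 2. The model and basic estimates

### 2.1. Statement of the results

With $\hbar$ and the atomic mass set to one, the Hamiltonian is
$$H_N=T-g\sum_{i<j}R(x_i-x_j),\qquad T=-\frac12\sum_i\partial_i^2,\qquad g=2d^2. \tag{1}$$
The wave function vanishes when two atoms meet, so we may treat the atoms as spinless fermions. Let $E_N=\inf\operatorname{spec}H_N$. The kernel is that of Ref. [5]:
$$R(x)=\sqrt\pi(1+2x^2)e^{x^2}\operatorname{erfc}|x|-2|x|=\int_0^\infty e^{-s|x|}d\omega(s),\qquad d\omega=\tfrac12s^2e^{-s^2/4}ds. \tag{2}$$
Thus $R(0)=\sqrt\pi$, and the Fourier transform satisfies
$$\hat R(k)=\int_0^\infty\frac{8u\,e^{-u}}{4u+k^2}\,du,\qquad \hat R(0)=2,\qquad\frac{c}{1+k^2}\le\hat R(k)\le\frac8{4+k^2}. \tag{3}$$
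The last bound is Jensen's inequality. Throughout, $g$ is large. The positive constants $c$, $C$, and those implied by $\lesssim$ and $O(\cdot)$, do not depend on $g$ or on the number of atoms.

Write $R[\varrho]=\iint R(x-y)\,d\varrho(x)\,d\varrho(y)$ and
$$\mathcal E[\varrho]=\frac{\pi^2}6\int\varrho^3-\frac g2R[\varrho],\qquad E_N^{\rm TF}=\inf\Big\{\mathcal E[\varrho]:\varrho\ge0,\ \int\varrho=N\Big\}.$$
The NLSE has energy $\frac12\int|(\sqrt\varrho)'|^2+\mathcal E[\varrho]$. In these units its quintic coefficient is $\pi^2N^2/2$, as in Ref. [10]. Reference [5] uses $\pi^2N^2$, which halves the flat-top density and chemical potential. We set
$$n=\frac{3g}{\pi^2},\qquad e_0=-\frac{3g^2}{2\pi^2}+\frac{\sqrt\pi}2g .$$

**Theorem 1.** *The limit $e(g)=\lim_{N\to\infty}E_N/N$ exists, and $E_N\ge Ne(g)$ for all $N$. As $g\to\infty$,*
$$e(g)=e_0-\frac23\ln\frac{3g}\pi-\frac{1+\gamma}3-c_*+O\big(g^{-1/20}\ln^3g\big), \tag{4}$$
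$$c_*=\frac12\int_0^\infty k\Big[1-\tfrac16\hat R(k)-\sqrt{1-\tfrac13\hat R(k)}\Big]dk>0 .$$

The terms preceding $c_*$ are the large-$g$ expansion of the Hartree–Fock bound [9, 10].

To describe shapes we smear the measured density $\rho=\sum_i\delta_{x_i}$:
$$\sigma_\kappa=\eta_\kappa*\rho,\qquad\eta_\kappa(x)=\frac\kappa\pi\operatorname{sech}\kappa x,\qquad\hat\eta_\kappa(k)=\operatorname{sech}\frac{\pi k}{2\kappa}.$$
We abbreviate $\sigma=\sigma_{2\pi}$ and $S=\int\sigma(\sigma-n)^2dx$. These are functions of the atomic positions.

**Theorem 2.** *There is $g_0$ such that the following holds for all $g\ge g_0$ and $N\ge2$.*

*(a) In the centre-of-mass frame, $E_N$ is a simple eigenvalue, lying at least $cg$ below the continuum.*

*(b) In this ground state, with $x_1<\dots<x_N$,*
$$\Big\langle\int_{x_1}^{x_N}(\sigma-n)^2dx\Big\rangle\lesssim N\ln g+g^3. \tag{5}$$
*If $g\to\infty$ and $N/g^2\to\infty$, then $n(x_N-x_1)/N\to1$ in probability.*

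*(c) We have $|E_N-E_N^{\rm TF}|\lesssim gN$, and the operator inequalities*
$$H_N-E_N\ge\frac{\pi^2}{12}S-C(N\ln g+g^3), \tag{6}$$
$$H_N-E_N\ge\frac12\big(\mathcal E[\sigma_{\sqrt g}]-E_N^{\rm TF}\big)-CgN. \tag{7}$$

*(d) Fix $\lambda>0$ and take $g=N/\lambda$. Let $\tau_\lambda$ be the compactly supported minimizer of $\mathcal E$ with $g=1$ and mass $\lambda$. For each $\epsilon>0$ there is $\epsilon'>0$ with the following property for all large $N$. If an initial state has mean energy at most $E_N+\epsilon'g^3$, then at every time*
$$\operatorname{Prob}\Big(\inf_a\|g^{-1}\sigma_{\sqrt g}-\tau_\lambda(\cdot-a)\|_{L^1}>\epsilon\Big)<\epsilon .$$

The right side of (5) should be compared with $n^2\cdot N/n\sim gN$. So for $N\gg g^2$ the ground state is a single flat-top droplet. By energy conservation, (6) bounds the departure from the flat-top density at all times. Part (d) gives the shape and stability of the compacton. Theorem 1 shows that the order $gN$ in (c) is optimal.

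### 2.2. A Thomas–Fermi inequality for the kinetic energy

For a real vector field $A$ with no flux through the walls, integration by parts gives
$$\langle T\rangle=\tfrac12\|(\nabla-A)\Psi\|^2-\tfrac12\langle\operatorname{div}A+|A|^2\rangle. \tag{8}$$
It suffices to use this for $\Psi$ vanishing near the coincidence planes, since such functions are dense in the form domain. This is the standard device behind many-particle Hardy inequalities [16] and Jastrow parent Hamiltonians [17].

We also need $M$ atoms in a box $[0,\ell]$. There $\tilde\rho$ denotes the even $2\ell$-periodic extension of $\rho$, we put $\sigma_\kappa=\eta_\kappa*\tilde\rho$, and integrals run over the box.

**Lemma 1.** *On the line,*
$$T\ge\frac{\pi^2}6\int\sigma_\kappa^3-\frac{N\kappa^2}{12}. \tag{9}$$
*In a box with Neumann walls and $\kappa\ell\ge10$,*
$$T\ge\frac{\pi^2}6\int\sigma_\kappa^3-\frac{M\kappa^2}6-\frac{\pi^2}8\big[\sigma_\kappa(0)^2+\sigma_\kappa(\ell)^2\big]. \tag{10}$$

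*Proof.* Let $w(x)=\kappa/\sinh\kappa x$ and
$$F(x,y,z)=\pi^2\int\eta_\kappa(t-x)\eta_\kappa(t-y)\eta_\kappa(t-z)\,dt.$$
The integrand changes sign under $t\to t+i\pi/\kappa$. The residue theorem therefore gives
$$F=-w(x-y)w(x-z)-w(y-x)w(y-z)-w(z-x)w(z-y).$$
Taking limits, $F(x,x,y)=-(w'+w^2)(x-y)$ and $F(x,x,x)=\kappa^2/2$. Hence, for $A_i=\sum_{j\ne i}w(x_i-x_j)$,
$$-\tfrac12(\operatorname{div}A+|A|^2)=\frac16\sum_{i,j,l}F(x_i,x_j,x_l)-\frac{N\kappa^2}{12}=\frac{\pi^2}6\int\sigma_\kappa^3-\frac{N\kappa^2}{12}. \tag{11}$$
This proves (9).

In the box, let $\bar w$ and $\bar\eta$ be the $2\ell$-periodizations of $w$ and $\eta_\kappa$. Take
$$A_i=\sum_{j\ne i}[\bar w(x_i-x_j)+\bar w(x_i+x_j)],$$
which vanishes at $x_i=0,\ell$. Apply (11) to many periods of $\tilde\rho$ and divide by their number. Separating the interaction of each atom with its own images gives
$$-\tfrac12(\operatorname{div}A+|A|^2)=\frac{\pi^2}6\int\sigma_\kappa^3-\frac{M\kappa^2}{12}+\frac M2\sum_{m\ne0}w'(2m\ell)+\frac12\sum_{i,j}\Gamma(x_i,x_j)-\frac14\sum_i\Gamma(x_i,x_i),$$
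where
$$\Gamma(x,y)=[\bar w(2x)-\bar w(2y)]\,\bar w(x-y)+[\bar w(2x)+\bar w(2y)]\,\bar w(x+y).$$
As a function of $x$, $\Gamma$ has period $2\ell$ and antiperiod $i\pi/\kappa$. Its only poles in a cell are $i\pi/2\kappa$ and $\ell+i\pi/2\kappa$, with residues $i\pi\bar\eta(y)$ and $i\pi\bar\eta(y-\ell)$. By Liouville's theorem,
$$\Gamma(x,y)=-\pi^2[\bar\eta(x)\bar\eta(y)+\bar\eta(x-\ell)\bar\eta(y-\ell)].$$
The double sum is thus the wall term in (10), and the last sum contributes positively. The term with $w'$ exceeds $-M\kappa^2/12$. ∎

### 2.3. Including the attraction

In the box put $k_q=\pi q/\ell$, $p_q=\sum_i\cos k_qx_i$ and $\bar n=M/\ell$. Define
$$H^{\rm box}=T-\frac g2\int_0^\ell\!\!\int_{\mathbb R}R(x-y)\,d\tilde\rho(y)\,d\rho(x)+\frac{\sqrt\pi}2gM=T-g\bar nM-gX+\frac{\sqrt\pi}2gM,$$
$$X=\frac1\ell\sum_{q\ge1}\hat R(k_q)p_q^2 .$$

**Lemma 2.** *On the line,*
$$H_N-e_0N\ge\frac{\pi^2}{12}S-CN\ln g. \tag{12}$$
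*In a Neumann box with $\ell\ge2$,*
$$H^{\rm box}-e_0M\ge\frac{\pi^2}{12}S+\frac{cg}\ell\sum_{q\ge1}\frac{k_q^2p_q^2}{(1+k_q^2)^2}-C\ln g\,\big[M+\sigma(0)^2+\sigma(\ell)^2\big]. \tag{13}$$

*Proof.* Consider the probability measure $d\nu=\frac12\delta_{2\pi}+4\pi^2\kappa^{-3}1_{\kappa>2\pi}\,d\kappa$. Using $\operatorname{sech}^2y\ge e^{-y^2}$, $1-e^{-y}\ge y/(1+y)$ and (3), we get
$$\int\hat\eta_\kappa^2\,d\nu-\frac{\hat R}2\ge\frac12\operatorname{sech}^2\frac k4+\frac{4k^2-32}{(16+k^2)(4+k^2)}\ge\frac{ck^2}{(1+k^2)^2}.$$
Indeed, the middle expression is at least $k^2/32$ for $k^2\le8$. For larger $k$ it is positive and behaves as $4/k^2$.

So the attraction, with self-interactions included, is at least $-g\int d\nu\int\sigma_\kappa^2$. In the box we gain in addition the sum displayed in (13).

Next,
$$\eta_\kappa*\eta_\kappa(x)=\frac{2\kappa}{\pi^2}\,\frac{\kappa x}{\sinh\kappa x}, \tag{14}$$
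so $\int\sigma_\kappa^2\le(\kappa/g)\int\sigma_g^2$ for $\kappa\ge g$. Let $\nu'$ be $\nu$ with its mass $t=2\pi^2/g^2$ above $g$ moved to $\kappa=g$. Then
$$\int d\nu\int\sigma_\kappa^2\le\int d\nu'\int\sigma_\kappa^2+t\int\sigma_g^2,\qquad\int\kappa^2d\nu'\lesssim\ln g .$$
Average Lemma 1 over $\nu'$ and use the identity
$$\frac{\pi^2}6y^3-gy^2+\frac{3g^2}{2\pi^2}y=\frac{\pi^2}6y(y-n)^2 .$$
The point mass at $2\pi$ yields $\pi^2S/12$. The point mass at $g$ absorbs the extra term, because $t[\frac{\pi^2}6y(y-n)^2-gy^2]\ge-Cy$ for $y\ge0$. The remaining cubic terms are nonnegative. For the wall terms, use $\sigma_\kappa\le(\kappa/2\pi)\sigma$. ∎

## 3. Energy of the flat-top soliton

Placing two clusters far apart gives $E_{N+N'}\le E_N+E_{N'}$. Together with (12), this shows that $e(g)$ exists and equals $\inf_NE_N/N$.

To compute it we use boxes that are long enough for the walls to be negligible, but too short to make a liquid–vacuum interface affordable. Fix $\ell\in[g^{6/5},2g^{6/5}]$ with $n\ell$ an integer, and set
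$$K=g^{1/10},\qquad Q=\lfloor K\ell/\pi\rfloor,\qquad X_0=\ell\ln^2g,\qquad\delta=g^{-1/20}\ln^3g .$$
Let $X_<$ be the part of $X$ with $q\le Q$. Let $T_0$ be the free ground-state energy in the box. If $|\bar n-n|\le n/4$, then $T_0=\frac{\pi^2}6\bar n^2M+O(g^2)$ for both Neumann and Dirichlet walls. Since $g^2\ll M\delta$,
$$H^{\rm box}-e_0M=(T-T_0)-gX+\frac{\pi^2}6(\bar n-n)^2M+O(M\delta). \tag{15}$$

### 3.1. Short waves

**Lemma 3.** *Let $|\bar n-n|\le n/4$, with either type of wall. If $\langle T-T_0\rangle\lesssim gX_0$, then*
$$g\langle X-X_<\rangle=\frac{nM}{12\bar n}\int_K^\infty\hat R(k)\min(k,2\pi\bar n)\,dk+O(M\delta).$$

*Proof.* Let $\phi_j$ be the normalized cosine or sine modes, and let $j_F=M\mp\frac12$ be the Fermi level. Put $\tilde a_j=a_j$ for $j>j_F$ and $\tilde a_j=a_j^\dagger$ for $j<j_F$. The operator $N_j=\tilde a_j^\dagger\tilde a_j$ counts excitations. Define
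$$d_j=|j-j_F|,\qquad\varepsilon_j=|j^2-j_F^2|/j_F\ge\max(d_j,\ d_j^2/j_F),\qquad L=\ell\ln g.$$
Particles and holes are equal in number, so $T-T_0=(\pi^2j_F/2\ell^2)\sum\varepsilon_jN_j$. The hypothesis gives $\sum\varepsilon_j\langle N_j\rangle\lesssim L^2$. Splitting the modes at $d_j=L$ then gives $\sum\langle N_j\rangle\lesssim L$.

Normal ordering with respect to the Fermi sea yields
$$p_q=t_q+\beta_q^\dagger+\beta_q+D_q .$$
Here $|t_q|\le\frac12$ is a number, $\beta_q$ annihilates a particle–hole pair, and $D_q$ moves a particle or a hole.

The matrix of $\cos k_qx$ connects $j$ to $j'$ only if $|j-j'|=q$ or $j+j'=q$. Its nonzero entries are $\pm\frac12$, except those with index zero. The number of such pairs with $j<j_F<j'$ is $\min(q,2M)+O(1)$. Since the matrix has norm at most one, computing $[\beta_q,\beta_q^\dagger]$ gives
$$\|\beta_q^\dagger\Psi\|^2=\|\beta_q\Psi\|^2+\tfrac14\min(q,2M)+O(L). \tag{16}$$

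Fix $Q'\ge Q$ and let $Q'<q\le2Q'$. Split $\beta_q$, and each of the two parts of $D_q$, according to the set
$$I_m=\{j:mQ'\le d_j<(m+1)Q'\}$$
containing the index of the rightmost annihilator $\tilde a_j$. The other index differs from $j$ by at most $2Q'$, so it lies in a set $I_m'$ of size $O(Q')$.

Each piece has the form $\int\cos(k_qx)B'(x)B(x)\,dx$. Here $B(x)$ is a sum of $\phi_j(x)\tilde a_j$ over a subset of $I_m$, and $\|B'(x)\|^2\le2|I_m'|/\ell$. By Bessel's inequality, the squared norms of such a piece applied to $\Psi$, summed over $q$, are at most $CQ'\sum_{j\in I_m}\langle N_j\rangle$.

Now sum over $m$ by the Cauchy–Schwarz inequality with weights $1+m+m^2Q'/j_F$. These weights are $O(1+\varepsilon_j/Q')$ on $I_m$, and their reciprocals sum to $O(\ln g)$. With $z_q=1+\|\beta_q\Psi\|+\|D_q\Psi\|$, we obtain
$$\sum_{Q'<q\le2Q'}z_q^2\lesssim(Q'L+L^2)\ln g\lesssim Q'L\ln g .$$
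By (16),
$$|\langle p_q^2\rangle-\tfrac14\min(q,2M)|\lesssim L+\sqrt q\,z_q+z_q^2.$$
Summing over the dyadic ranges $Q'=2^rQ$ gives
$$\sum_{q>Q}q^{-2}\big|\langle p_q^2\rangle-\tfrac14\min(q,2M)\big|\lesssim(L\ln g/Q)^{1/2}\lesssim K^{-1/2}\ln g .$$
Finally, use $\hat R(k_q)\lesssim\ell^2/q^2$ and replace the remaining sum by an integral, at a cost $O(g)$. ∎

### 3.2. Long waves

In this subsection $\theta_i=\pi x_i/\ell$, and derivatives refer to $\theta_i$. The free ground state is $\Psi_0=\prod_{i<j}|\cos\theta_i-\cos\theta_j|$, multiplied by $\prod_i\sin\theta_i$ for Dirichlet walls. Put $b_i=\partial_i\ln\Psi_0$. For $|\bar n-n|\le n/4$, define
$$m(k)=\sqrt{1-\frac{n\hat R(k)}{3\bar n}}\ge\frac13,\qquad u_q=1-m(k_q),\qquad G=\sum_{q\le Q}\frac{u_q}qp_q^2,$$
$$\Phi=-\frac{\pi^2}{2\ell^2}\sum_i\big[\partial_i^2G+2b_i\partial_iG+(\partial_iG)^2\big].$$
By (8) with $A=b+\nabla G$, we have $T-T_0\ge\Phi$. Equality of expectations holds in the state $\Psi_0e^G$. Let $P^2=\sum_{1\le q\le2Q}p_q^2$ and $P_0=K\ell\ln g$.

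**Lemma 4.** *For all configurations,*
$$\Phi=gX_<-\frac M2\int_0^Kk\,(1-m(k))\,dk+O\big(M\delta\,(1+P/P_0)^3\big). \tag{17}$$
*Moreover, for $1\le q\le Q$,*
$$\xi_q:=\frac1{2M}\sum_i(\partial_i+2b_i+2\partial_iG)\sin q\theta_i=m(k_q)p_q+O(1+P^2/M). \tag{18}$$

*Proof.* Let $\sum''$ denote a sum with both end terms halved. We use the identities
$$\frac{\sin q\theta\sin\theta-\sin q\theta'\sin\theta'}{\cos\theta'-\cos\theta}=2{\sum_{l=0}^q}''\cos l\theta\cos(q-l)\theta',\qquad\cot\theta\sin q\theta={\sum_{l=0}^q}''\cos(q-2l)\theta .$$
They give the loop identity familiar from random matrix theory [18]:
$$\sum_i(\partial_i+2b_i)\sin q\theta_i=2Mp_q+2\sum_{l=1}^{q-1}p_lp_{q-l}\mp{\sum_{l=0}^q}''p_{|q-2l|}.$$
Here $p_0=M$, and the upper sign refers to Neumann walls. We also have
$$\partial_iG=-2\sum_{l\le Q}u_lp_l\sin l\theta_i,\qquad2\sum_i\sin q\theta_i\sin l\theta_i=p_{|q-l|}-p_{q+l}.$$
These formulas imply (18). They also give
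$$\frac{\ell^2}{\pi^2}\Phi=M\sum_{q\le Q}(2u_q-u_q^2)p_q^2-\frac M2\sum_{q\le Q}qu_q+\Phi_1 .$$

The remainder $\Phi_1$ consists of cubic convolution sums in $p_1,\dots,p_{2Q}$, the terms $\mp u_qp_q\sum''p_{|q-2l|}$, and the terms $\frac12qu_qp_{2q}$. Since $\sum_{1\le q\le2Q}|p_q|\lesssim Q^{1/2}P$,
$$|\Phi_1|\lesssim Q^{1/2}P^3+(M+Q^{1/2}P)Q^{1/2}P+Q^{3/2}P .$$
At $P=P_0$ the largest term is the first. Divided by $\ell^2M$, it is of order $K^{7/2}\ell^{1/2}g^{-1}\ln^3g\lesssim\delta$.

The quadratic term contributes exactly $gX_<$ to $\Phi$, because $2u_q-u_q^2=n\hat R(k_q)/3\bar n$. The constant term is a Riemann sum for the integral in (17). ∎

Suppose a state satisfies the hypothesis of Lemma 3 and $\langle P^3\rangle\lesssim P_0^3$. Inserting Lemmas 3 and 4 into (15) gives
$$\frac{\langle H^{\rm box}\rangle}M\ge e_0+\frac{\pi^2}6(\bar n-n)^2+f(\bar n)+O(\delta), \tag{19}$$
with equality for $\Psi_0e^G$. Here
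$$f(\bar n)=-\frac12\int_0^\infty k\Big[1-m(k)-\frac{n\hat R}{6\bar n}\Big]dk-\frac n{12\bar n}\int_0^\infty\hat R\min(k,2\pi\bar n)\,dk .$$
Extending the first integral from $K$ to infinity has cost $O(K^{-2})$.

Integrating (3) over $k$ first, and using $\int_0^\infty ue^{-u}\ln u\,du=1-\gamma$, we find
$$\int_0^\infty\hat R\min(k,\Lambda)\,dk=8\Big[\ln\frac\Lambda2+\frac{1+\gamma}2\Big]+O(\Lambda^{-2}).$$
Hence $e_0+f(n)$ agrees with the right side of (4), and $f(n)<0$. Also $|f'|\lesssim g^{-1}\ln g$, so
$$\frac{\pi^2}6(\bar n-n)^2+f(\bar n)\ge f(n)-Cg^{-2}\ln^2g. \tag{20}$$

### 3.3. The lower bound

Divide the line into boxes of length $\ell$. Neumann walls lower the kinetic energy. They also lower the interaction energy. Indeed,
$$\iint\frac{e^{-s|x-y|}}{2s}\,d\rho\,d\rho=\sup_\varphi\Big\{2\int\varphi\,d\rho-\int(\varphi'^2+s^2\varphi^2)\Big\},$$
and allowing $\varphi$ to jump at the walls raises the supremum. The result is a sum of Neumann Green forms, which are given by the method of images. (Image potentials in Neumann boxes were used for the dilute Bose gas in Ref. [19].)

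By (2), $H_N$ is therefore bounded below by a sum of operators $H^{\rm box}$. It suffices to show that, for every $M$,
$$H^{\rm box}\ge M\,[e_0+f(n)-C\delta]. \tag{21}$$

We first claim that the right side of (13) is nonnegative unless $|\bar n-n|<n/4$ and $X<X_0$. Note that $|\sigma'|\le2\pi\sigma$ and that the mean of $\sigma$ is $\bar n$. There are three cases.

1. *$\sigma\le3n/4$ everywhere.* Then $S\ge n^2M/16$ and $\sigma^2\lesssim nM$, so $S$ dominates the error terms.

2. *$|\sigma-n|<n/4$ everywhere.* Then $|\bar n-n|<n/4$, and $S\gtrsim(g/\ell)\sum\operatorname{sech}^2(k_q/4)\,p_q^2$. The two positive terms in (13) add up to at least $cgX$. The errors are $O(g\ell\ln g)$, which is smaller when $X\ge X_0$.

3. *Neither of these holds.* Then at some point $\sigma=3n/4$ or $\sigma\ge5n/4$, and the bound on $\sigma'$ gives $S\gtrsim n^3$. Also $M\le2n\ell+S/n^2$ and $\sigma^2\lesssim n^2+S/n$. The errors are $o(S)$, because $\ell\ln g\ll g^2$.

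This proves the claim. Since $f(n)<0$, it also proves (21) for $|\bar n-n|\ge n/4$.

For the other values of $M$, use a partition of unity $\chi_1^2+\chi_2^2=1$ in the variable $X/X_0$. Take $\chi_1$ supported in $X\le2X_0$ and $\chi_2$ supported in $X\ge X_0$. Since $|R'(x)|\lesssim(1+|x|)^{-4}$, on the support of $\chi_1$ we have
$$|\partial X/\partial x_i|\lesssim\sup\sigma\lesssim\bar n+X^{1/2}\lesssim g .$$
The error in the IMS localization formula is thus $O(Mg^2/X_0^2)$, which is less than $M\delta$.

The part $\chi_2\Psi$ has energy at least $e_0M$, by the claim. For the normalized part $\chi_1\Psi$ we may assume $\langle H^{\rm box}\rangle\le e_0M$. Then (15) gives $\langle T-T_0\rangle\lesssim gX_0$. Moreover, $P^2\lesssim K^2\ell X\lesssim P_0^2$ on its support. So (19) and (20) apply, and (21) follows.

### 3.4. The upper bound

Take Dirichlet walls, $M=n\ell$, and the normalized state $\Psi\propto\Psi_0e^G$. Now $0\le u_q\le1-3^{-1/2}<0.425$.

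*Size of the fluctuations.* Let $h=\sum_{q\ge1}h_q\cos q\theta$ be a real trigonometric polynomial. The Toeplitz determinants of $e^h$ increase with their order to $\exp(\sum qh_q^2/4)$. This is the strong Szegő theorem together with its monotonicity [20].

The determinant of order $2M+1$ factors into a sine and a cosine determinant. The sine determinant is $\langle e^{\sum h_qp_q}\rangle_0$, where the subscript refers to $\Psi_0$. By Jensen's inequality the cosine determinant is at least the exponential of the trace of $h$ on the cosine modes. That trace equals $-\sum h_q\langle p_q\rangle_0$, because $h$ has zero mean. Therefore
$$\big\langle e^{\sum h_q(p_q-\langle p_q\rangle_0)}\big\rangle_0\le e^{\sum qh_q^2/4}.$$
Averaging over independent Gaussian $h_q$ of variance $2\alpha_q/q$, with $0\le\alpha_q<1$, gives
$$\big\langle e^{\sum\alpha_q(p_q-\langle p_q\rangle_0)^2/q}\big\rangle_0\le\prod_q(1-\alpha_q)^{-1/2}.$$
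For $q\le2Q$ choose
$$\alpha_q=1.1\Big[2u_q+\frac{0.1\,k_q}{1+k_q^2}\Big]\le0.99,$$
with $u_q$ replaced by zero when $q>Q$. Then $\sum\alpha_q\lesssim\ell\ln g$. Since $|\langle p_q\rangle_0|\le\frac12$, we have $p_q^2\le1.1(p_q-\langle p_q\rangle_0)^2+3$. Also $\langle e^{2G}\rangle_0\ge1$. Consequently, in the state $\Psi$,
$$\langle e^{0.1\pi Y}\rangle\le e^{C\ell\ln g},\qquad Y=\frac1\ell\sum_{q\le2Q}\frac{p_q^2}{1+k_q^2}.$$
It follows that $\langle X_<\rangle\lesssim\ell\ln g$ and $\langle P^4\rangle\lesssim P_0^4$. Lemma 4 then gives $\langle T-T_0\rangle=\langle\Phi\rangle\lesssim gX_0$. Thus Lemma 3 applies, and
$$\langle X\rangle\lesssim\ell\ln g,\qquad\langle H^{\rm box}\rangle=M\,[e_0+f(n)+O(\delta)]. \tag{22}$$

*Joining the boxes.* Put independent copies of $\Psi$ in $J$ adjacent boxes and let $J\to\infty$. The energy per box differs from (22) only because the mirror images are replaced by independent copies.

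The state $\Psi$ is symmetric under reflection of the box, so the mean densities agree and only a covariance term remains. Summing the images with the help of (2), the increase in energy per box is at most
$$g\int\frac{\operatorname{Var}U_s}{1-e^{-s\ell}}\,d\omega(s),\qquad U_s=\sum_ie^{-sx_i}=\text{const}+\sum_{q\ge1}c_qp_q. \tag{23}$$
The coefficients obey $|c_q|\le4s/[\ell(s^2+k_q^2)]$, so $\sum|c_q|\le2$ and $q|c_q|\le1$. By the Cauchy–Schwarz inequality,
$$\Big(\sum_{q>Q}c_qp_q\Big)^2\lesssim s^2X/K .$$

For $V=\sum_{q\le Q}c_qp_q$, integration by parts against $\Psi^2$ gives
$$\langle\xi_qV\rangle=\frac1{4M}\sum_{l\le Q}lc_l\langle p_{|q-l|}-p_{q+l}\rangle=\frac{qc_q}4+O(QP_0/M).$$
Multiply by $c_q/m(k_q)$, sum over $q\le Q$, and use (18) together with $P_0^2\ge M$. This yields
$$\langle V^2\rangle\lesssim\frac{P_0^2}M\big(1+\langle V^2\rangle^{1/2}\big),\qquad\text{hence}\qquad\langle V^2\rangle\lesssim\frac{P_0^4}{M^2}\lesssim g^{4/5}\ln^4g .$$
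Therefore $\operatorname{Var}U_s\lesssim(1+s^2)\,\ell K^{-1}\ln g$, and (23) is $O(M\delta)$.

We conclude that $e(g)\le e_0+f(n)+C\delta$. Together with (21), this proves Theorem 1. ∎

## 4. Existence, shape and stability of the solitons

### 4.1. Stability inequalities

Given a positive density $\varrho$ of mass $N$, form the Slater determinant of the orbitals [21]
$$\sqrt{\varrho/N}\,\exp\Big(\frac{2\pi ij}N\int_{-\infty}^x\varrho\Big),\qquad j=-\tfrac{N-1}2,\dots,\tfrac{N-1}2 .$$
Its exchange energy is at most $gR(0)N/2$. Hence
$$E_N\le\frac12\int|(\sqrt\varrho)'|^2+\mathcal E[\varrho]+\frac{\sqrt\pi}2gN. \tag{24}$$
Take $\varrho=n\,\eta_1*1_{[0,N/n]}$. The gradient term is $O(n)$, and $\int\varrho^3\le n^2N$. Since $R$ has a finite first moment, $R[\varrho]\ge2nN-Cn^2$. So $E_N\le e_0N+Cg^3$, and (12) gives (6).

Now let $\kappa=\sqrt g$. For any density $\tau$ of mass $N$, we have $\mathcal E[\tau]\ge\int(\frac{\pi^2}6\tau^3-g\tau^2)$, and therefore
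$$g\int\tau^2\le\mathcal E[\tau]+Cg^2N. \tag{25}$$
Smearing with $\eta_\kappa$ reduces the multiplier $\hat R$ by
$$\hat R\tanh^2\frac{\pi k}{2\kappa}\lesssim\frac1{\kappa^2+k^2}.$$
Apply (24) to $\varrho=\eta_\kappa*\tau$, with $\tau$ a near-minimizer of $\mathcal E$. Using $|\varrho'|\le\kappa\varrho$, (25) and $E_N^{\rm TF}\le0$, we get $E_N\le E_N^{\rm TF}+CgN$.

Conversely, by (14) the kernel $e^{-\kappa|x|}/2\kappa$ of $(\kappa^2+k^2)^{-1}$ is at most $C\kappa^{-2}\eta_\kappa*\eta_\kappa$. As $\rho\ge0$, it follows that
$$R[\rho]-R[\sigma_\kappa]\lesssim g^{-1}\int\sigma_\kappa^2.$$
Then (9) and (25) give
$$H_N\ge\mathcal E[\sigma_\kappa]-C\int\sigma_\kappa^2-\frac{gN}{12}\ge E_N^{\rm TF}+\frac12\big(\mathcal E[\sigma_\kappa]-E_N^{\rm TF}\big)-CgN .$$
This proves part (c).

### 4.2. Binding and the flat-top shape

Order the atoms, remove the centre of mass, and use the gaps $r_k=x_{k+1}-x_k$. The kinetic form is
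$$\frac12\sum_{i=1}^N\|(\partial_{r_{i-1}}-\partial_{r_i})\varphi\|^2,$$
where $\partial_{r_0}=\partial_{r_N}=0$, with Dirichlet conditions at $r_k=0$.

Fix a real normalized $v\in H_0^1(0,1)$. For $\varphi\ge0$ supported in $r_k\ge1$, define
$$\varphi^\sharp=v(r_k)\Big(\int\varphi^2dr_k\Big)^{1/2}.$$
This function has the same norm as $\varphi$. Its kinetic energy exceeds that of $\varphi$ by at most $\|v'\|^2\|\varphi\|^2$. This follows from the Cauchy–Schwarz inequality and $\int vv'=\int\varphi\,\partial_{r_k}\varphi\,dr_k=0$.

No distance between atoms increases, and $R$ decreases with distance. Keeping only the gain of the pair $(k,k+1)$, the variational principle for $\varphi^\sharp$ gives
$$\langle\varphi,(H_N-E_N)\varphi\rangle\ge\Delta\|\varphi\|^2,\qquad\Delta=g\int_0^1[R(r)-R(1)]v^2dr-\|v'\|^2\ge cg. \tag{26}$$
Passing to $|\varphi|$ extends this to complex $\varphi$.

Outside a large ball some gap is large. A slowly varying partition of unity and (26) therefore place the essential spectrum above $E_N+\Delta$. So $E_N$ is an eigenvalue, and it is simple because the ordered sector is connected. This proves part (a).

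Apply (26) to the ground state multiplied by $\chi(r_k)$, where $\chi$ vanishes on $[0,1]$. The result is $\Delta\langle\chi^2\rangle\le\langle\chi'^2\rangle$. Truncations of $\chi=(r-1)_+$, and then of $\chi=(r-1)_+^2$, yield
$$\langle(r_k-1)_+^4\rangle\le4/\Delta^2 .$$
Between $x_1$ and $x_N$, the inequality $\sigma<\eta_{2\pi}(1)$ can hold only inside gaps longer than 2. Hence
$$\int_{x_1}^{x_N}(\sigma-n)^2\le CS+2n^2\sum_k(r_k-1)_+^4 .$$
Taking the expectation and using (6) proves (5).

The mass of $\sigma$ outside $[x_1,x_N]$ is at most $C[\sigma(x_1)+\sigma(x_N)]\lesssim n+S^{1/3}$. So, with $\ell_N=x_N-x_1$,
$$|n\ell_N-N|\le\Big(\ell_N\int_{x_1}^{x_N}(\sigma-n)^2\Big)^{1/2}+C(n+S^{1/3}).$$
With (5) and (6), this gives $n\ell_N/N\to1$ in the stated limit and completes part (b).

### 4.3. The compacton

Let $\mathcal E_1$ be $\mathcal E$ at $g=1$, so that $\mathcal E[g\tau]=g^3\mathcal E_1[\tau]$. Let $I(\lambda)$ be its minimum at mass $\lambda$. Spreading the density out shows that $I(\lambda)<0$.

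We use two published facts about aggregation–diffusion energies with an attractive kernel. For diffusion exponent greater than 2, a minimizer exists at every mass [22]. For exponent at least 2, bounded steady states of given mass are unique up to translation, and they are symmetric, decreasing and compactly supported ([23], Theorem 1.1 and the results recalled there).

The assumptions on the kernel hold here, since $-R$ is bounded, Lipschitz, smooth away from zero and strictly increasing in $|x|$. Our exponent is 3. Minimizers are bounded steady states, since they solve $\pi^2\tau^2/2=(R*\tau+\mu)_+$. This defines $\tau_\lambda$.

For $a>1$ we have $\hat R(k/a)>\hat R(k)$ when $k\ne0$. The trial density $\tau_\lambda(x/a)$ then gives $I(a\lambda)<aI(\lambda)$, so $I$ is strictly subadditive.

In Lions' concentration–compactness alternative [24], the bound $I<0$ excludes vanishing, and strict subadditivity excludes splitting. A minimizing sequence is therefore tight after translations. The interaction term then converges along a weakly convergent subsequence, and so does the $L^3$ norm. Thus the sequence converges in $L^1\cap L^3$ to a translate of $\tau_\lambda$.

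Consequently, an $L^1$ distance greater than $\epsilon$ from all translates of $\tau_\lambda$ forces $\mathcal E_1-I(\lambda)\ge\zeta$ for some $\zeta=\zeta(\epsilon,\lambda)>0$. By (7) and energy conservation, at all times
$$\big\langle\mathcal E_1[\sigma_{\sqrt g}/g]-I(\lambda)\big\rangle\le2\epsilon'+C\lambda/g .$$
Markov's inequality proves part (d). ∎

## 5. Conclusions

The flat-top and compacton solitons found numerically in Ref. [5] exist in the exact dipolar TG gas at strong coupling. Their smeared density obeys stability bounds for all times under the many-body dynamics.

The main quantitative result is the expansion (4). The NLSE, with quintic coefficient $\pi^2N^2/2$, reproduces its leading term. Exchange supplies the term $\sqrt\pi d^2$, the logarithm and part of the constant. Zero-point motion of the phonons lowers the energy per atom by a further $c_*$, which is absent from the Hartree–Fock theory of Refs. [9, 10].

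The results are asymptotic in $d$. We have not evaluated $g_0$ or the constants in the error terms, and the exponent $1/20$ is unlikely to be optimal. Collisions of the exact solitons, and the corresponding expansion at finite contact repulsion, are not treated here.
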